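\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\Ub}{U^{\ge 0}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Lin}{\mathrm{span}}

\begin{document}
\title[Integrally closed right coideal subalgebras]{Integrally closed right coideal subalgebras of quantum Borel algebras}
\author{Claude}
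\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Kolb classified those right coideal subalgebras of the Borel part of a quantized enveloping algebra whose group-like elements form a group. We drop this hypothesis and classify all right coideal subalgebras up to complete integral closure. The closure is again a right coideal subalgebra, and it is described by the data of Heckenberger and Kolb together with a convex cone. The proof rests on an explicit list of all invariant valuations. Without passage to the closure, every projective variety occurs as a parameter space, already in rank one.
\end{abstract}

\maketitle

\section{Introduction}
Let $U=U_q(\gfrak)$ be the quantized enveloping algebra of a complex semisimple Lie algebra $\gfrak$, defined as in \cite{Jan} over a field $k$, where $q\in k^\times$ is not a root of unity. A right coideal subalgebra of $U$ is a subalgebra $C$ with $\Delta(C)\subseteq C\otimes U$. Such algebras take the place of Lie subalgebras of $\gfrak$. Dually, they can be viewed as quantized coordinate rings of varieties on which a group acts with a dense orbit. The second point of view guides this paper.

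Write $Q$ for the root lattice, $W$ for the Weyl group, and $\Ub=U^+U^0$ for the Borel part of $U$. If $C$ is a right coideal subalgebra, then $C\cap U^0$ is the algebra of a submonoid $M(C)$ of $Q$. Heckenberger and Kolb \cite{HK} proved that the right coideal subalgebras of $\Ub$ for which $M(C)$ is a group correspond to triples $(w,\phi,L)$. Here $w\in W$, $\phi$ is a character of the quantum Schubert cell algebra $U^+[w]$, and $L$ is a subgroup of $Q$ orthogonal to the support of $\phi$.

We allow arbitrary $M(C)$. Inside $U^0$ one then meets all submonoids of $Q$, and toric geometry suggests that one should normalize before looking for a classification. As in commutative algebra, call a subalgebra $C\subseteq U$ \emph{completely integrally closed} if $cx^n\in C$ for some $c\neq0$ and all $n\ge0$ implies $x\in C$. Our first main result, Theorem \ref{thm:closure}, holds in all of $U$.

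\smallskip
\noindent\textit{Every right coideal subalgebra $C$ of $U$ lies in a smallest completely integrally closed subalgebra $\overline C$. This is again a right coideal subalgebra, and it is cut out of a localization of $C$ by invariant valuations. If $M(C)$ is a group then $\overline C=C$.}
\smallskip

The second main result, Theorem \ref{thm:main}, determines all closures in the Borel part. A reduced expression is fixed for each $w\in W$.

\smallskip
\noindent\textit{The completely integrally closed right coideal subalgebras of $\Ub$ are in bijection with the quadruples $(w,\phi,L,\Sigma)$, where $(w,\phi,L)$ is a triple as above and $\Sigma$ is an admissible convex cone in $\R^{\ell(w)}\oplus(L\otimes\R)$. The algebras of \cite{HK} are those for which $\Sigma$ is the whole space.}
\smallskip

Admissible cones are built from Newton polytopes of elements of $U^+[w]$ in a quantum torus, see Definition \ref{def:adm}. For simply laced $\gfrak$ and transcendental $q$, results on theta functions \cite{CMMM}, \cite{DM} show that they are combinatorial objects which do not depend on $q$ (Corollary \ref{cor:theta}).

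The theorem of \cite{HK} builds on the case $U^0\subseteq C$, settled by Heckenberger and Schneider \cite{HS}. Later work on the full algebra $U$ by Heckenberger and Kolb \cite{HK2}, Vocke \cite{Vo}, and Lentner and Vocke \cite{LV} keeps the assumption that $M(C)$ is a group. Proper monoids do occur naturally. Kharchenko noted the products of a monoid algebra with a graded connected coideal subalgebra \cite[Section 11]{Kh}. The associated graded algebras in \cite[Section 5.2]{LV} give further examples, which are treated there by inverting the group-like elements.

We start with the same localization. It reduces the problem to finding the orders in an algebra from the list of \cite{HK}, which we do by invariant valuations, following the idea of Luna and Vust \cite{LuV}. In the commutative case the invariant valuations of a Borel group are in general very numerous. For $q$ not a root of unity they all turn out to be monomial in one quantum torus, and invariance amounts to $\ell(w)$ linear inequalities (Theorem \ref{thm:val}). These are analogous to the inequalities for the Lusztig data of Mirkovi\'c--Vilonen cycles \cite{Kam}.

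We do not list the right coideal subalgebras with a given closure, and Proposition \ref{prop:wild} explains why no combinatorial list can be expected. It would include all subalgebras of $U^+$. Even for finitely generated algebras and $\gfrak=\mathfrak{sl}_2$, it would involve every projective variety. We also do not prove that the set of admissible cones is independent of $q$ beyond the setting of Corollary \ref{cor:theta}.

Sections \ref{sec:closure} and \ref{sec:borel} are devoted to the two main results. The ring theory needed for the first one is developed in an appendix.

\section{Integral closures of right coideal subalgebras}\label{sec:closure}
\subsection{Notation}
We use the conventions of \cite{Jan}. Let $\Pi$ be the set of simple roots, $Q_+=\N_0\Pi$, and let $(\cdot,\cdot)$ be the invariant scalar product. Put $\langle\la,\al^\vee\rangle=2(\la,\al)/(\al,\al)$. The algebra $U$ is generated by $E_\al,F_\al,K_\la$ for $\al\in\Pi$, $\la\in Q$, and
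\[ K_\la E_\al=q^{(\la,\al)}E_\al K_\la,\qquad \Delta(E_\al)=E_\al\otimes1+K_\al\otimes E_\al,\qquad \Delta(K_\la)=K_\la\otimes K_\la. \]
For a subgroup $L\subseteq Q$ let $T_L=\Lin\{K_\la\,|\,\la\in L\}$. Two standard facts will be used.
\begin{enumerate}
\item[(F1)] Every nonzero right coideal of $U$ contains some $K_\la$.
\item[(F2)] If a $k$-algebra $D$ is a domain, then so is $D\otimes U$.
\end{enumerate}
The first holds because $U$ is pointed with coradical $U^0$. For the second, filter $U$ by the number of factors $E_\al,F_\al$. The associated graded algebra is obtained from $k$ by iterated Ore extensions and skew Laurent extensions, and these preserve domains.

\subsection{Localization}
Let $C$ be a right coideal subalgebra of $U$. The right coideal $C\cap U^0$ is spanned by the $K_\la$ with $\la$ in the monoid $M(C)=\{\la\in Q\,|\,K_\la\in C\}$. Let $L(C)$ be the group generated by $M(C)$ and put
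\[ \widetilde C=CT_{L(C)}. \]
Choose finitely many elements of $M(C)$ which generate $L(C)$, and let $m_C$ be their sum. Then $L(C)=M(C)-\N_0m_C$.

\begin{lem}\label{lem:loc}
The space $\widetilde C$ is a right coideal subalgebra with $\widetilde C\cap U^0=T_{L(C)}$. For $K=K_{m_C}$ one has $\widetilde C=\bigcup_{n\ge0}CK^{-n}=\bigcup_{n\ge0}K^{-n}C$.
\end{lem}
\begin{proof}
By the choice of $m_C$, the space $\widetilde C$ is the increasing union of the right coideals $CK^{-n}$. This gives $\widetilde C\cap U^0=T_{L(C)}$. Write $c\in C$ as $c=c_0+\dots+c_N$, where $Kc_jK^{-1}=\zeta_jc_j$ with distinct $\zeta_j\in k$. Then
\[ \sum_j\zeta_j^ic_jK^N=K^icK^{N-i}\in C\qquad\text{for }0\le i\le N, \]
and Vandermonde's determinant yields $c_jK^N\in C$ for all $j$. Hence $K^{-n}c\in CK^{-n-N}$ and $cK^{-n}\in K^{-n-N}C$. So the two unions agree, and they are closed under multiplication.
\end{proof}

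\begin{defi}
A subalgebra $C$ of $U$ is \emph{completely integrally closed} if the following holds: whenever $c,x\in U$, $c\ne0$, and $cx^n\in C$ for all $n\ge0$, then $x\in C$. From now on we omit the word ``completely''.
\end{defi}

\begin{lem}\label{lem:flat}
Let $R$ be a right coideal subalgebra of $U$ such that $M(R)$ is a group. If $0\neq c\in R$, $x\in U$, and $cx\in R$, then $x\in R$. In particular, $R$ is integrally closed.
\end{lem}
\begin{proof}
A pointed Hopf algebra is left and right faithfully flat over any right coideal subalgebra whose group-like elements form a group \cite[Theorem 1.3]{Mas}. Hence $U/R$ is a flat left module over the domain $R$, and so it is torsion-free.
\end{proof}

\subsection{Invariant degree functions}
We write seminorms additively. A \emph{seminorm} on a $k$-algebra $R$ is a map $d:R\to\R\cup\{-\infty\}$ with $d(0)=-\infty$, $d(k^\times)=0$, and
\[ d(x+y)\le\max(d(x),d(y)),\qquad d(xy)\le d(x)+d(y). \]
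It is \emph{multiplicative} if the last inequality is always an equality. A \emph{degree function} is a multiplicative seminorm which is finite on $R\setminus\{0\}$, that is, the negative of a real valuation. A degree function on a right coideal subalgebra $R$ is \emph{invariant} if $R_{\le r}=\{x\in R\,|\,d(x)\le r\}$ is a right coideal for every $r\in\R$.

The next lemma imitates the classical passage from a valuation to its generic translate.

\begin{lem}\label{lem:inv}
Let $R$ be a right coideal subalgebra of $U$ such that $M(R)$ is a group, and let $d$ be a multiplicative seminorm on $R$. For $x\in R$ let $\hat d(x)$ be the maximum of $d$ on the right coideal generated by $x$. Then $\hat d$ is an invariant degree function and $\hat d\ge d$.
\end{lem}
\begin{proof}
If $\Delta(x)=\sum x_i\otimes h_i$ with linearly independent $h_i$, then the $x_i$ span the right coideal generated by $x$. So $\hat d(x)=\max_id(x_i)$. It follows that $\hat d$ is a seminorm, that $\hat d\ge d$, and that the sets $\{\hat d\le r\}$ are right coideals. By (F1) every nonzero right coideal in $R$ contains a unit of $R$. Hence $\hat d$ is finite on $R\setminus\{0\}$.

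Let $D=\bigoplus_{r\in\R}R_{\le r}/R_{<r}$ be the graded algebra of $d$. It is a domain. One has $\hat d(x)=r$ if and only if $\Delta(x)$ lies in $R_{\le r}\otimes U$ and has nonzero image in $D_r\otimes U$. Therefore $\hat d$ is multiplicative by (F2).
\end{proof}

\begin{thm}\label{thm:closure}
Let $C$ be any right coideal subalgebra of $U$. Let $V(C)$ be the set of invariant degree functions on $\widetilde C$ which are nonpositive on $C$. Then
\[ \overline C=\{x\in\widetilde C\,|\,d(x)\le0\text{ for all }d\in V(C)\} \]
is a right coideal subalgebra, and it is the smallest integrally closed subalgebra of $U$ containing $C$.
\end{thm}
\begin{proof}
As an intersection of right coideal subalgebras containing $C$, the set $\overline C$ is itself one. Suppose that $c\ne0$ and $cx^n\in\overline C$ for all $n\ge0$. Then $x\in\widetilde C$ by Lemma \ref{lem:flat}. For $d\in V(C)$ we get $d(c)+nd(x)\le0$ for all $n\ge1$, whence $d(x)\le0$. Thus $\overline C$ is integrally closed.

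Let $C'\supseteq C$ be an integrally closed subalgebra and let $a\in\widetilde C\setminus C'$. Grade $\widetilde C$ by the eigenvalues $q^j$, $j\in\Z$, of conjugation by $K=K_{m_C}$. By Lemma \ref{lem:loc} we may apply Proposition \ref{prop:sep} to the subalgebra $C'\cap\widetilde C$ of $\widetilde C$. It gives a multiplicative seminorm $d$ on $\widetilde C$ with $d\le0$ on $C$ and $d(a)>0$. Since $C$ is a right coideal, $\hat d\le0$ on $C$. By Lemma \ref{lem:inv} we have $\hat d\in V(C)$ and $\hat d(a)>0$. So $a\notin\overline C$, which proves $\overline C\subseteq C'$.
\end{proof}

\section{Right coideal subalgebras of $\Ub$ and convex cones}\label{sec:borel}
For each $w\in W$ we fix a reduced expression $w=s_{\al_1}\cdots s_{\al_t}$, where $t=\ell(w)$. Put $w_j=s_{\al_1}\cdots s_{\al_j}$ and $\beta_j=w_{j-1}\al_j$. Let $U^+[w]$ be the algebra generated by the corresponding root vectors $E_{\beta_1},\dots,E_{\beta_t}$ \cite[8.24]{Jan}.

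\subsection{Character shifts and skew derivations}
Let $\psi:U^+\to\Ub$ be the injective algebra map with $\psi(x)=q^{-(\gamma,\gamma)/2}xK_{-\gamma}$ for $x\in U^+_\gamma$. Put
\[ A=\psi(U^+[w]),\qquad A_j=\psi(U^+[w_j]),\qquad x_j=\psi(E_{\beta_j}). \]
A \emph{triple} $(w,\phi,L)$ consists of $w\in W$, a character $\phi$ of $U^+[w]$, and a subgroup $L\subseteq Q$ orthogonal to all $\gamma$ with $\phi(U^+[w]\cap U^+_\gamma)\ne0$.

\begin{thm}[{\cite[Theorems 2.12, 2.15]{HK}}]\label{thm:HK}
The algebra $A$ is a right coideal subalgebra with $A\cap U^0=k$. The assignment
\[ (w,\phi,L)\mapsto C(w,\phi,L)=\big((\phi\psi^{-1}\otimes\id)\Delta(A)\big)T_L \]
is a bijection from the set of triples onto the set of right coideal subalgebras $C$ of $\Ub$ for which $M(C)$ is a group. Moreover, $M(C(w,\phi,L))=L$.
\end{thm}

\begin{lem}\label{lem:shift}
For every triple there is an isomorphism of right $\Ub$-comodule algebras $\iota_\phi:AT_L\to C(w,\phi,L)$ which is the identity on $T_L$.
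\end{lem}
\begin{proof}
By the orthogonality condition, $\chi(aK_\la)=\phi\psi^{-1}(a)$ defines a character of $AT_L$. The map $\iota_\phi=(\chi\otimes\id)\Delta$ is a homomorphism of comodule algebras with image $C(w,\phi,L)$, and it fixes each $K_\la$. Its kernel is a right coideal without group-like elements, so it is zero by (F1).
\end{proof}

We grade the algebra $\Ub$ by $Q$, giving $U^+K_{-\gamma}$ the degree $\gamma$. Thus $\deg x_j=\beta_j$ and $\deg K_\la=-\la$. In this section the word ``homogeneous'' always refers to this grading. For $\mu,\nu\in Q$, a \emph{skew derivation of type $(\mu,\nu)$} of a $Q$-graded algebra is a linear map $\delta$ of degree $\nu$ such that
\[ \delta(ab)=\delta(a)b+q^{(\mu,\deg a)}a\,\delta(b) \]
for homogeneous $a$. Every $c$ of degree $\nu$ defines the \emph{inner} skew derivation
\[ [c,a]_\mu=ca-q^{(\mu,\deg a)}ac. \]
For $a\in\Ub$ of degree $\gamma$ write
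\[ \Delta(a)=a\otimes K_{-\gamma}+\sum_{\al\in\Pi}\partial_\al(a)\otimes E_\al K_{-\gamma}+\cdots, \]
where the omitted terms have their second factor in some $U^+_\mu K_{-\gamma}$ with $\mu$ of height at least two. Since $\Delta$ is multiplicative, $\partial_\al$ is a skew derivation of type $(-\al,-\al)$. It vanishes on $U^0$.

\begin{lem}\label{lem:coideal}
A subspace of $\Ub$ is a right coideal if and only if it is graded and stable under all $\partial_\al$.
\end{lem}
\begin{proof}
The $\partial_\al$ and the projections onto homogeneous components are of the form $(\id\otimes f)\Delta$ with linear functionals $f$. The products of these functionals separate the elements of $\Ub$, because the pairing between $U^+$ and $U^-$ is nondegenerate \cite[6.15, 8.30]{Jan}. Hence they span the dual of every finite-dimensional subspace of $\Ub$, and the claim follows.
\end{proof}

\subsection{A quantum torus}
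By a graded quantum torus we mean a $Q$-graded algebra with a basis of Laurent monomials $z^e=z_1^{e_1}\cdots z_n^{e_n}$ in homogeneous units $z_i$ which commute up to scalars. Statements like the following are well known, see \cite{Jor}.

\begin{lem}\label{lem:inner}
If $(\mu,\nu)\ne0$, then every skew derivation $\delta$ of type $(\mu,\nu)$ of a graded quantum torus is inner.
\end{lem}
\begin{proof}
Write $\delta=\sum_e\delta_e$, where $\delta_e$ shifts exponents by $e\in\Z^n$. Each $\delta_e$ is a skew derivation of the same type. It is determined by its values on the $z_i$, so the sum is finite. We may thus assume that $\delta=\delta_e\neq0$, and then $\deg z^e=\nu$. For nonzero multiples $a$ of monomials define scalars $g(a)$ and $\chi(a)$ by
\[ \delta(a)=g(a)z^ea,\qquad q^{(\mu,\deg a)}az^e=\chi(a)z^ea. \]
Then $g(ab)=g(a)+\chi(a)g(b)$. Moreover $g(ab)=g(ba)$, so $g(a)(1-\chi(b))=g(b)(1-\chi(a))$. As $\chi(z^e)=q^{(\mu,\nu)}\ne1$, we obtain $g=\kappa(1-\chi)$ for some $\kappa\in k$. This means $\delta=[\kappa z^e,\cdot\,]_\mu$.
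\end{proof}

The nonzero homogeneous elements of a graded noetherian subalgebra $S\subseteq\Ub$ form an Ore set. Let $\cQ(S)$ be the localization at this set. It is a subalgebra of $\cQ=\cQ(\Ub)$, and the $\partial_\al$ extend uniquely to skew derivations of $\cQ$. The torus below goes back to Cauchon \cite{Cau}, see also \cite{GY}. We construct it in the form which we need.

\begin{prop}\label{prop:torus}
There exist nonzero $z_j\in\cQ$ of degree $\beta_j$, $1\le j\le t$, such that the algebras $\cT_j$ generated by $z_1^{\pm1},\dots,z_j^{\pm1}$ have the following properties.

(1) $x_j-z_j\in\cT_{j-1}$, and $z_iz_j=q^{(\beta_i,\beta_j)}z_jz_i$ for $i<j$.

(2) $\cT_j$ is a graded quantum torus on $z_1,\dots,z_j$, and $A_j\subseteq\cT_j\subseteq\cQ(A_j)$.

(3) Every skew derivation of $\cQ$ which preserves $A_j$ also preserves $\cT_j$.
\end{prop}
\begin{proof}
We use induction on $j$, with $\cT_0=k$. The PBW theorem and the Levendorski\u\i--Soibelman relations \cite[8.24]{Jan}, \cite[Proposition 5.5.2]{LS} say that $A_j=\bigoplus_{n\ge0}A_{j-1}x_j^n$ and
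\[ x_ix_j-q^{(\beta_i,\beta_j)}x_jx_i\in A_{j-1}\qquad\text{for }i<j. \]
So $[x_j,\cdot\,]_{-\beta_j}$ preserves $A_{j-1}$, and hence $\cT_{j-1}$. By Lemma \ref{lem:inner} it agrees on $\cT_{j-1}$ with $[c,\cdot\,]_{-\beta_j}$ for some $c\in\cT_{j-1}$ of degree $\beta_j$. Then $z_j=x_j-c$ satisfies (1). The powers of $x_j$ are left linearly independent over $\cQ(A_{j-1})$. The same then holds for the powers of $z_j$, which gives (2).

Let $\delta$ be as in (3). The set $\{y\in\cT_j\,|\,\delta(y)\in\cT_j\}$ is a graded subalgebra containing $A_j$. If it contains $\cT_{i-1}$ for some $i\le j$, then it contains $z_i$ by (1), and $z_i^{-1}$ by the Leibniz rule. So it equals $\cT_j$.
\end{proof}

Put $\cT=\cT_t$. The Weyl group enters through the following computation.

\begin{lem}\label{lem:mono}
Let $a\in\Z^t$, $\nu=\deg z^a$, $\mu\in Q$, and $\la=(\mu+\nu)/2$. Let $0\le r\le t$ and assume that $z^az_j=q^{(\mu,\beta_j)}z_jz^a$ for all $j\le r$. Then
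\[ a_j=\langle\la,\al_j^\vee\rangle\quad\text{for }j\le r,\qquad\text{and}\qquad \sum_{j\le r}a_j\beta_j=\la-w_r\la. \]
\end{lem}
\begin{proof}
Put $\nu_j=\sum_{i\le j}a_i\beta_i$. Proposition \ref{prop:torus}(1) gives $z^az_j=q^{(\nu_{j-1}+\nu_j-\nu,\beta_j)}z_jz^a$. Since $q$ is not a root of unity, the assumption means that $a_j=\langle\la-\nu_{j-1},\beta_j^\vee\rangle$ for $j\le r$. If $\la-\nu_{j-1}=w_{j-1}\la$, then it follows that $a_j=\langle\la,\al_j^\vee\rangle$ and $\la-\nu_j=w_j\la$. The claim follows by induction.
\end{proof}

For $1\le r\le t$ define
\begin{equation}\label{eq:Y}
Y_r=z_1^{\langle\al_r,\al_1^\vee\rangle}\cdots z_{r-1}^{\langle\al_r,\al_{r-1}^\vee\rangle}z_r.
\end{equation}
The exponents form a unitriangular matrix, so the Laurent monomials in $Y_1,\dots,Y_t$ are, up to scalars, the Laurent monomials in $z_1,\dots,z_t$. In these coordinates the coaction is governed by sums of the kind familiar from Feigin's homomorphism \cite{Ber}.

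\begin{prop}\label{prop:feigin}
There exist $c_1,\dots,c_t\in k^\times$ such that for all $\al\in\Pi$ one has
\[ \partial_\al=[f_\al,\cdot\,]_{-\al}\quad\text{on }\cT,\qquad\text{where}\quad f_\al=\sum_{r:\,\al_r=\al}c_rY_r^{-1}. \]
Moreover, $\deg Y_r=\al_r$.
\end{prop}
\begin{proof}
Each $A_j$ is a right coideal, so $\partial_\al$ preserves each $\cT_j$ by Proposition \ref{prop:torus}(3). By Lemma \ref{lem:inner} we have $\partial_\al=[f_\al,\cdot\,]_{-\al}$ for some $f_\al\in\cT$ of degree $-\al$. Let $z^a$ occur in $f_\al$, and let $r$ be maximal with $a_r\ne0$. Since $\partial_\al$ preserves $\cT_{r-1}$, comparison of exponents shows that
\begin{equation}\label{eq:vanish}
[z^a,\cT_{r-1}]_{-\al}=0.
\end{equation}
Lemma \ref{lem:mono} with $\mu=\nu=\la=-\al$ gives $a_j=-\langle\al,\al_j^\vee\rangle$ for $j<r$, and
\[ a_r\beta_r=-\al-\sum_{j<r}a_j\beta_j=-w_{r-1}\al. \]
Hence $\al_r=\al$ and $a_r=-1$, so $z^a$ is a multiple of $Y_r^{-1}$. Thus $f_\al$ has the stated form with $c_r\in k$.

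Assume that $c_r=0$. By \eqref{eq:vanish}, only terms $c_jY_j^{-1}$ with $j<r$ contribute to the restrictions of the $\partial_\al$ to $\cT_r$. These terms lie in $\cT_{r-1}$, so all $\partial_\al$ preserve $J=\bigoplus_{n\ge1}\cT_{r-1}z_r^n$. By Lemma \ref{lem:coideal} the space $J\cap A_r$ is a right coideal. It contains $bz_r$, where $b\in A_{r-1}$ is a homogeneous left denominator of $x_r-z_r$. So it contains $1$ by (F1), which is absurd. Therefore $c_r\ne0$, and in particular $\deg Y_r^{-1}=-\al_r$.
\end{proof}

\subsection{Classification of invariant degree functions}
Let $L\subseteq Q$ be a subgroup and $L_\R=L\otimes\R$. The algebra $\cT T_L$ is a graded quantum torus with basis $Y^aK_\la$, where $(a,\la)\in\Z^t\oplus L$. For $y\in\cT T_L$ let $\Exp(y)$ be the set of all $(a,\la)$ such that $Y^aK_\la$ occurs in $y$. Each linear form $\eta$ on $\R^t\oplus L_\R$ grades the domain $\cT T_L$ by $\R$. Hence
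\[ d_\eta(y)=\max\eta(\Exp(y)) \]
is a degree function. Let $e_1,\dots,e_t$ be the standard basis of $\R^t$.

\begin{thm}\label{thm:val}
The map $\eta\mapsto d_\eta|_{AT_L}$ is a bijection from the set of linear forms $\eta$ on $\R^t\oplus L_\R$ with $\eta(e_r)\ge0$ for all $r$ onto the set of invariant degree functions on $AT_L$.
\end{thm}
\begin{proof}
Assume that $\eta(e_r)\ge0$ for all $r$. Then $d_\eta(f_\al)\le0$. Proposition \ref{prop:feigin} and the rule $\partial_\al(aK_\la)=\partial_\al(a)K_\la$ give $d_\eta(\partial_\al y)\le d_\eta(y)$. The sets $\{d_\eta\le s\}$ are graded, so $d_\eta$ is invariant on $AT_L$ by Lemma \ref{lem:coideal}. A degree function on the noetherian domain $AT_L$ has a unique extension to its division ring of fractions, which contains $\cT T_L$. In particular, the map is injective.

Conversely, let $d$ be invariant and extend it to $\cT T_L$. Any $y\in\cT T_L$ can be written as $b^{-1}u$ with $b\in A$ homogeneous and $u\in AT_L$. By invariance, no homogeneous component of $u$ has a larger value than $u$. So the same is true for $y$. Applying $\partial_\al$ to $u=by$ gives
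\[ d(b)+d(\partial_\al y)\le\max\big(d(\partial_\al u),\,d(\partial_\al b)+d(y)\big)\le d(b)+d(y), \]
and therefore
\begin{equation}\label{eq:decr}
d(\partial_\al y)\le d(y).
\end{equation}

We have seen that the subspaces $\{y\in\cT T_L\,|\,d(y)\le s\}$ are graded. They are also stable under conjugation by the $z_j$, because $d$ is multiplicative. We claim that a monomial is determined by its degree and its eigenvalues under these conjugations. It suffices to consider a monomial $z^aK_\nu$ of degree zero which commutes with all $z_j$. Then $\deg z^a=\nu$ and $z^az_j=q^{-(\nu,\beta_j)}z_jz^a$. Lemma \ref{lem:mono} with $\mu=-\nu$ gives $a=0$, and hence $\nu=0$. This proves the claim.

It follows that the above subspaces are spanned by monomials. Thus $d=d_\eta$, where $\eta(a,\la)=d(Y^aK_\la)$. By Proposition \ref{prop:feigin} the monomial $Y_r^{-2}$ occurs in $\partial_{\al_r}(Y_r^{-1})$ with coefficient $c_r(1-q^{(\al_r,\al_r)})\ne0$. Now \eqref{eq:decr} yields $-2\eta(e_r)\le-\eta(e_r)$, that is, $\eta(e_r)\ge0$.
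\end{proof}

\subsection{Classification of integrally closed right coideal subalgebras}
For $0\neq a\in A$ let $N(a)\subset\R^t$ be its Newton polytope, that is, the convex hull of its exponents with respect to $Y_1,\dots,Y_t$.

\begin{defi}\label{def:adm}
A closed convex cone $\Sigma\subseteq\R^t\oplus L_\R$ is \emph{admissible} for $(w,L)$ if the following hold.

(1) As a closed convex cone, $\Sigma$ is generated by $-e_1,\dots,-e_t$ and a family of polytopes $N(a)\times\{\la\}$, where $a\in A$ is homogeneous and $\la\in L$.

(2) The interior of $\Sigma$ meets $\{0\}\oplus L_\R$.
\end{defi}

For a triple $(w,\phi,L)$ and an admissible cone $\Sigma$ define
\[ R_\Sigma=\{y\in AT_L\,|\,\Exp(y)\subset\Sigma\},\qquad C(w,\phi,L,\Sigma)=\iota_\phi(R_\Sigma). \]
Thus $R_\Sigma$ is spanned by the elements $aK_\la$ with $a\in A$ homogeneous and $N(a)\times\{\la\}\subset\Sigma$.

In the other direction, let $C$ be any right coideal subalgebra of $\Ub$. By Lemma \ref{lem:loc} and Theorem \ref{thm:HK} there is a unique triple $(w_C,\phi_C,L(C))$ with $\widetilde C=C(w_C,\phi_C,L(C))$. Let $\Sigma_C$ be the closed convex cone generated by $-e_1,\dots,-e_t$ and the sets $\Exp(\iota_{\phi_C}^{-1}(c))$ for $c\in C$.

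\begin{thm}\label{thm:main}
(1) For every right coideal subalgebra $C$ of $\Ub$ the cone $\Sigma_C$ is admissible, and
\[ \overline C=C(w_C,\phi_C,L(C),\Sigma_C). \]

(2) Let $(w,\phi,L)$ be a triple and let $\Sigma$ be admissible for $(w,L)$. Then $C=C(w,\phi,L,\Sigma)$ is an integrally closed right coideal subalgebra of $\Ub$ with
\[ M(C)=\{\la\in L\,|\,(0,\la)\in\Sigma\}. \]
This monoid is a group if and only if $\Sigma=\R^t\oplus L_\R$.

(3) The map $C\mapsto(w_C,\phi_C,L(C),\Sigma_C)$ is a bijection from the set of integrally closed right coideal subalgebras of $\Ub$ onto the set of quadruples as in (2). Its inverse is $(w,\phi,L,\Sigma)\mapsto C(w,\phi,L,\Sigma)$.
\end{thm}
\begin{proof}
For a closed convex cone $\Sigma$ let $\Sigma^\circ$ be the set of linear forms which are nonpositive on $\Sigma$. By the separation theorem,
\begin{equation}\label{eq:polar}
\Exp(y)\subset\Sigma\quad\Longleftrightarrow\quad d_\eta(y)\le0\text{ for all }\eta\in\Sigma^\circ.
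\end{equation}

(1) Put $L=L(C)$ and identify $\widetilde C$ with $AT_L$ by Lemma \ref{lem:shift}. Theorem \ref{thm:val} says that $V(C)=\{d_\eta\,|\,\eta\in\Sigma_C^\circ\}$. The formula for $\overline C$ now follows from Theorem \ref{thm:closure} and \eqref{eq:polar}.

For $y\in AT_L$ the set $\Exp(y)$ is the union of the sets $\Exp(aK_\la)$, taken over the components $aK_\la$ of $y$ with $a\in A$ homogeneous. So $\Sigma_C$ satisfies condition (1) of Definition \ref{def:adm}.

Suppose that the point $(0,m_C)\in\Sigma_C$ is not interior. Then there is a nonzero $\eta\in\Sigma_C^\circ$ with $\eta(0,m_C)=0$. By Lemma \ref{lem:loc} we get $d_\eta\le0$ on all of $AT_L$. Hence $d_\eta(K_\la)=0$ for all $\la\in L$. By invariance and (F1) this implies $d_\eta\ge0$ on $AT_L\setminus\{0\}$. So $d_\eta=d_0$ on $AT_L$, contradicting the injectivity in Theorem \ref{thm:val}. Thus $\Sigma_C$ is admissible.

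(2), (3) Every $\eta\in\Sigma^\circ$ satisfies $\eta(e_r)\ge0$ for all $r$. By \eqref{eq:polar} and Theorem \ref{thm:val}, the space $R_\Sigma$ is a right coideal subalgebra, and hence so is $C$. The formula for $M(C)$ follows from Lemma \ref{lem:shift}.

The interior of $\Sigma$ meets $\{0\}\oplus L_\R$ in a nonempty open cone. So it contains a point $(0,m)$ with $m\in L$. If $M(C)$ is a group then $(0,-m)\in\Sigma$, so $0$ is an interior point and $\Sigma$ is the whole space. The converse is clear.

For any $y\in AT_L$ one has $yK_m^n\in R_\Sigma$ for large $n$. Therefore $L(C)=L$ and $\widetilde C=C(w,\phi,L)$. Clearly $\Sigma_C\subseteq\Sigma$, and equality holds by condition (1) of Definition \ref{def:adm}. So the quadruple of $C$ is $(w,\phi,L,\Sigma)$, and part (1) gives $\overline C=C$. Conversely, by part (1) every integrally closed right coideal subalgebra is recovered from its quadruple.
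\end{proof}

\begin{rema}
The algebra $R_\Sigma$ is stable under conjugation by all $K_\la$, $\la\in Q$. Thus every integrally closed right coideal subalgebra of $\Ub$ is a character shift of one which is spanned by weight vectors. If $C$ is finitely generated, then $\Sigma_C$ is the rational polyhedral cone spanned by the $-e_r$ and the exponents of the generators.
\end{rema}

\begin{exa}\label{ex:rank1}
Let $w=s_\al$ with $\al\in\Pi$, and let $L=\Z r\al$ with $r\in\Z\setminus\{0\}$. Then $\phi$ is the counit, and $A=k[x]$ with $x=E_\al K_{-\al}$. The admissible cones other than the plane which contain $(0,r\al)$ in their interior give the algebras
\[ \Lin\{x^aK_{r\al}^b\,|\,b\ge0,\ 0\le a\le cb\},\qquad 0<c\le\infty, \]
with no upper bound on $a$ if $c=\infty$. For $r=c=1$ this is the quantum plane generated by $E_\al$ and $K_\al$.
\end{exa}

\subsection{Theta functions}
In this subsection only, $\gfrak$ is simply laced, $k$ has characteristic zero, $q$ is transcendental over $\mathbb Q$, and $q^{1/2}\in k$. We use the following results.
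\begin{enumerate}
\item[(a)] The algebra $A$ is both the quantum cluster algebra and the upper quantum cluster algebra, with frozen variables not inverted, of a skew-symmetric seed. The exchange matrix is determined by the reduced expression. Up to scalars, the initial variables are homogeneous elements $y_j\in y_{p(j)}x_j+A_{j-1}$ which commute up to scalars, where $0\le p(j)<j$ and $y_0=1$ \cite[Theorems 8.2, 10.1]{GY}.
\item[(b)] The quantum theta functions which are Laurent polynomials in one seed are so in every seed, and their span contains the quantum cluster algebra. Their coefficients lie in $\N_0[q^{\pm1/2}]$ and specialize at $q^{1/2}=1$ to those of the classical theta functions of \cite{GHKK}. See \cite[Theorems 1.1, 1.2]{DM}.
\item[(c)] Let $v$ be an integral linear form on the exponents in some seed. Its minimum on the exponents of a finite linear combination of polynomial classical theta functions is the least of its minima for the theta functions which occur \cite[Theorem 1.1]{CMMM}.
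\end{enumerate}
Let $\Theta_w$ be the set of polynomial quantum theta functions in which no frozen variable has a negative exponent in any seed.

\begin{cor}\label{cor:theta}
The set $\Theta_w$ is a homogeneous basis of $A$, and $C(w,\phi,L,\Sigma)$ has the basis
\[ \{\iota_\phi(\vartheta)K_\la\,|\,\vartheta\in\Theta_w,\ \la\in L,\ N(\vartheta)\times\{\la\}\subset\Sigma\}. \]
In Definition \ref{def:adm} it suffices to take $a\in\Theta_w$. In particular, the set of admissible cones depends only on $L$ and the reduced expression, and not on $k$ or $q$.
\end{cor}
\begin{proof}
We first show by induction that $y_j=y_{p(j)}z_j$. Write $y_j=y_{p(j)}(z_j+u)$ with $u\in\cT_{j-1}$ of degree $\beta_j$. Since $y_j$ commutes with $z_1,\dots,z_{j-1}$ up to scalars, each monomial $m$ of $u$ satisfies $[m,\cT_{j-1}]_{-\beta_j}=0$, as $z_j$ does. But $[m,m]_{-\beta_j}\ne0$, so $u=0$. Hence $\cT$ is the torus of the initial seed, and it has the same monomials.

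By (b) and the transcendence of $q$, each polynomial quantum theta function has the same exponents as its classical limit. Consider finitely many of them, and an integral linear form $v$ which is injective on the union of their sets of exponents. By (c) their $v$-minimal exponents are distinct, as otherwise two minimal terms could be cancelled. Such $v$ fill a dense set of directions. So in every seed the Newton polytope of a linear combination is the convex hull of the Newton polytopes of the theta functions which occur, cf.~\cite[Remark 1.3]{CMMM}.

By (a) and (b) we have $\Theta_w\subset A$, and every $a\in A$ is a linear combination of polynomial theta functions. By the previous paragraph these lie in $\Theta_w$, they are homogeneous if $a$ is, and their polytopes have convex hull $N(a)$. All claims follow.
\end{proof}

\subsection{Right coideal subalgebras with a given closure}
We return to arbitrary $\gfrak\ne0$, $k$, and $q$, and show what a classification without the integral closure would have to include.

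\begin{prop}\label{prop:wild}
(1) The map $S\mapsto S\oplus\bigoplus_{0\ne\beta\in Q_+}U^+K_\beta$ identifies the lattice of all subalgebras of $U^+$ with an interval in the lattice of right coideal subalgebras of $\Ub$. All members of this interval have the same closure.

(2) Let $\al\in\Pi$, and let $P$ be the algebra generated by $E_\al$ and $K_\al$. For every projective $k$-variety $X$ there exist a right coideal subalgebra $C'$ of finite codimension in $P$, a finite-dimensional subspace $Z\subset P$ with $Z\cap C'=0$, and a closed embedding $X\subseteq\mathbb P(Z)$ with the following property. For $0\neq z\in Z$, the space $C'\oplus kz$ is a right coideal subalgebra if and only if $[z]\in X(k)$. All these algebras are finitely generated and have closure $P$.
\end{prop}
\begin{proof}
(1) The subalgebras between the images of $k$ and $U^+$ are exactly those of the stated form. They are right coideals by Lemma \ref{lem:coideal}, since $\partial_\al(U^+K_\beta)\subseteq U^+K_{\beta+\al}$. If $y$ lies in the largest of them, then $K_\al y^n$ lies in the smallest for all $n$. So their closures agree.

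(2) Write $E=E_\al$, $K=K_\al$, and $p=q^{(\al,\al)}$. After a Veronese embedding, $X\subseteq\mathbb P^n$ is defined by quadrics. Put $a_i=2^{i+1}$ for $0\le i\le n$. The sums $a_i+a_j$ with $i\le j$ are distinct and even. Let $Z$ be the span of the $E^{a_i}K$. For $z=\sum u_iE^{a_i}K$ one has
\[ z^2=\sum_ip^{a_i}u_i^2E^{2a_i}K^2+\sum_{i<j}(p^{a_i}+p^{a_j})u_iu_jE^{a_i+a_j}K^2, \]
and $p^{a_i}+p^{a_j}\ne0$ because $p$ is not a root of unity. Hence there is a subspace $V\subseteq k[E]K^2$, defined by linear conditions on the coefficients of the $E^{a_i+a_j}K^2$ only, such that $z^2\in V$ if and only if $u$ satisfies the equations of $X$.

Let $I$ be the ideal of $P$ spanned by the $E^aK^b$ with $a+b\ge2a_n+3$, and put
\[ C'=k+V+PK^3+I. \]
Then $C'\cap k[E]K^2=V$ and $C'\cap Z=0$. The element $\partial_\al(E^aK^b)$ is a multiple of $E^{a-1}K^{b+1}$, and the other $\partial_{\al'}$ vanish on $P$. So $C'$ is a right coideal subalgebra. Moreover, $\partial_\al z\in V$ because it involves only odd powers of $E$, and $zV+Vz\subseteq PK^3$. Thus $C'\oplus kz$ is a right coideal subalgebra if and only if $z^2\in V$.

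In this case it is finitely generated, since it contains the finitely generated algebra $k+I$ with finite codimension. Its closure contains $P$ because $K^3P\subseteq C'$. Finally, $P$ is integrally closed by Example \ref{ex:rank1}.
\end{proof}

\appendix
\section{Seminorms on noncommutative algebras}
A seminorm $\rho$ is \emph{power-multiplicative} if $\rho(x^2)=2\rho(x)$ for all $x$. Comparing $x^n$ with a larger power $x^{2^j}$, one then gets $\rho(x^n)=n\rho(x)$ for all $n\ge1$. Such seminorms behave as if the algebra were commutative. The cancellation argument in the first lemma is modelled on \cite{Pol}.

\begin{lem}\label{lem:comm}
A power-multiplicative seminorm satisfies $\rho(xy)=\rho(yx)$ and $\rho(x^2y^2)=2\rho(xy)$.
\end{lem}
\begin{proof}
From $(xy)^{n+1}=x(yx)^ny$ we get $(n+1)\rho(xy)\le\rho(x)+\rho(y)+n\rho(yx)$. Letting $n\to\infty$ and using symmetry proves the first identity. It implies
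\begin{equation}\label{eq:insert}
\rho(uav)=\rho(avu)\le\rho(a)+\rho(uv)
\end{equation}
and $\rho(x^2y^2)=\rho(xy\cdot yx)\le2\rho(xy)$.

The element $(xy)^n(yx)^n$ arises from $(xy)^{n-1}(yx)^{n-1}$ by inserting $xy^2x$ in the middle. By \eqref{eq:insert} its value is at most $n\rho(x^2y^2)$. Inserting $x$ in the middle and appending $y$ produces $(xy)^{2n+1}$. Hence
\[ (2n+1)\rho(xy)\le\rho(x)+\rho(y)+n\rho(x^2y^2), \]
and $n\to\infty$ gives $2\rho(xy)\le\rho(x^2y^2)$.
\end{proof}

With these identities, the usual proof for commutative rings \cite[Sections 1.2, 1.3]{Bk} carries over.

\begin{lem}\label{lem:berk}
Let $\rho$ be a power-multiplicative seminorm on $R$ and let $\rho(a)>-\infty$. Then there is a multiplicative seminorm $d\le\rho$ with $d(a)=\rho(a)$.
\end{lem}
\begin{proof}
For a power-multiplicative seminorm $\sigma$ and $b\in R$ with $\sigma(b)>-\infty$ put
\[ \sigma_b(x)=\lim_{n\to\infty}\big(\sigma(xb^n)-n\sigma(b)\big). \]
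The sequence is nonincreasing, so $\sigma_b\le\sigma$. By Lemma \ref{lem:comm},
\[ \sigma(xyb^{2n})=\sigma(b^nxyb^n)\le\sigma(xb^n)+\sigma(yb^n),\qquad \sigma(x^2b^{2n})=2\sigma(xb^n). \]
Thus $\sigma_b$ is a power-multiplicative seminorm, and $\sigma_b(xb)=\sigma_b(x)+\sigma(b)$.

Consider the set of power-multiplicative seminorms $\sigma\le\rho$ with $\sigma(xa)=\sigma(x)+\rho(a)$ for all $x$. It contains $\rho_a$ and is closed under infima of chains, so it has a minimal element $d$. Let $d(b)>-\infty$. By Lemma \ref{lem:comm} we have $d(axb^n)=d(xb^n)+\rho(a)$, and so $d_b(xa)=d_b(ax)=d_b(x)+\rho(a)$. Hence $d_b=d$ by minimality, which gives $d(xb)=d(x)+d(b)$. If $d(b)=-\infty$ this equation is trivial.
\end{proof}

\begin{prop}\label{prop:sep}
Let $R=\bigoplus_{j\in\Z}R_j$ be a graded algebra with a unit $K$ such that $KxK^{-1}=q^jx$ for $x\in R_j$. Let $C$ be a subalgebra with $K\in C$ and $R=\bigcup_{r\ge0}K^{-r}C$. Assume that for all $x\in R$ and $r\ge0$,
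\begin{equation}\label{eq:cic}
K^rx^n\in C\text{ for all }n\ge0\quad\Longrightarrow\quad x\in C.
\end{equation}
Then for every $a\in R\setminus C$ there is a multiplicative seminorm $d$ on $R$ with $d\le0$ on $C$ and $d(a)>0$.
\end{prop}
\begin{proof}
\textbf{Step 1.} For $c\in C$ one has $K(K^{-1}cK)^n=c^nK\in C$, so $K^{-1}CK\subseteq C$. As $q$ is not a root of unity, $C$ is graded and $KC=CK$. Next,
\begin{equation}\label{eq:cyc}
uv\in C\quad\Longrightarrow\quad vu\in C.
\end{equation}
Indeed, if $u,v\in K^{-r}C$ then $(vu)^{n+1}=v(uv)^nu\in K^{-2r}C$, and \eqref{eq:cic} applies. If $K^ruv\in C$ and $c\in C$, then \eqref{eq:cyc} gives $vK^ruc\in C$ and then $K^rucv\in C$. Thus, for $r\in\Z$,
\begin{equation}\label{eq:ins}
K^ruv\in C\quad\Longrightarrow\quad K^ruCv\subseteq C.
\end{equation}

\textbf{Step 2.} We use the classical construction of the group of divisorial ideals. Let $\cI$ be the set of $C$-subbimodules $I\subseteq R$ with $K^rC\subseteq I\subseteq K^{-r}C$ for some $r\ge0$. It is closed under sums, products, and
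\[ I\mapsto I^*=\{x\in R\,|\,xI\subseteq C\}. \]
Write $I\preceq J$ if $J^*\subseteq I^*$, and $I\sim J$ if $I^*=J^*$. For $H\in\cI$, the condition $x\in(HI)^*$ means $xH\subseteq I^*$. By \eqref{eq:cyc}, the condition $x\in(IH)^*$ means $Hx\subseteq I^*$. So $\preceq$ is compatible with multiplication on both sides, and $G=\cI/{\sim}$ is a partially ordered monoid with identity $C$. The class of $I+J$ is the supremum of the classes of $I$ and $J$.

If $x\in(I^*I)^*$ then $xI^*\subseteq I^*$. Hence $x^nK^r\in I^*\subseteq K^{-r}C$ for some $r$ and all $n$, so $x\in C$. Thus $I^*I\sim C$, and $G$ is a lattice-ordered group. If $I^n\preceq J$ for all $n\ge1$ and $K^r\in J^*$ with $r\ge0$, then $K^rI^n\subseteq C$ for all $n$. So $I\subseteq C$ by \eqref{eq:cic}, and $I\preceq C$.

By the theorem of Iwasawa and Ogasawara \cite[Chapter V]{Fu}, a lattice-ordered group is abelian if $g^n\le h$ for all $n\ge1$ implies $g\le1$. Hence $G$ is abelian.

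\textbf{Step 3.} For an element or subset $S$ of some $K^{-r}C$ put
\[ \ell(S)=\inf\{r\in\Z\,|\,K^rS\subseteq C\},\qquad \ell^\infty(S)=\lim_{n\to\infty}\ell(S^n)/n. \]
The limit exists in $\R\cup\{-\infty\}$, because $\ell$ is subadditive on products. Since $C\neq R$, we have $K^{-1}\notin C$, and so $\ell(K^r)=-r$. On $\cI$ the function $\ell$ depends only on the class in $G$, and it turns sums into maxima. Step 2 gives $(IJ)^n\sim I^nJ^n$ and $(I+J)^n\sim\sum_jI^jJ^{n-j}$. Therefore
\begin{equation}\label{eq:linf}
\ell^\infty(IJ)\le\ell^\infty(I)+\ell^\infty(J),\qquad \ell^\infty(I+J)\le\max(\ell^\infty(I),\ell^\infty(J)).
\end{equation}

Let $x$ be homogeneous, let $r\ge0$, and put $I=CxC+K^rC\in\cI$. Then $I^n=\sum_{j=0}^nK^{r(n-j)}(CxC)^j$, and $\ell((CxC)^j)=\ell(x^j)$ by \eqref{eq:ins}. Hence $\ell^\infty(I)=\max(\ell^\infty(x),-r)$. Letting $r\to\infty$, we see that \eqref{eq:linf} also holds for homogeneous elements in place of $I$ and $J$. So
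\[ \rho\Big(\sum_jx_j\Big)=\max_j\ell^\infty(x_j),\qquad x_j\in R_j, \]
is a seminorm on $R$, and $\rho\le0$ on $C$.

It is power-multiplicative on homogeneous elements by construction. For arbitrary $x$ with $\rho(x)>-\infty$, let $j$ be maximal with $\rho(x_j)=\rho(x)$. The component of $x^2$ in $R_{2j}$ is $x_j^2$ plus terms of value less than $2\rho(x)$. Hence $\rho(x^2)=2\rho(x)$.

\textbf{Step 4.} Let $x$ be homogeneous with $\rho(x)\le0$. For each $j\ge0$ the element $y=Kx^j$ satisfies $\ell^\infty(y)<0$. So $y^n\in C$ for all large $n$, and $y\in C$ by \eqref{eq:cic}. As this holds for all $j$, a second application of \eqref{eq:cic} gives $x\in C$. Consequently $\rho(a)>0$, and Lemma \ref{lem:berk} provides $d$.
\end{proof}

\end{document}
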